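\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{leftmargin=8mm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dM}{{\partial M}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Sample Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Scalar curvature deformations along boundaries in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

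\begin{abstract}
We give a short proof of the deformation principle of B\"ar-Hanke and Frerichs for families of metrics with a strict lower scalar curvature bound on manifolds with possibly non-compact boundary.
The deformation is obtained by applying a logarithmic cut-off to the normal derivative of the desired change of metric and integrating.
Neither the local flexibility lemma nor a uniformisation of collar neighbourhoods is needed.

As an application, we recover the doubling theorem for complete metrics with mean convex boundary.
\end{abstract}

\maketitle

\section{Introduction}

The mean curvature of a boundary can be decreased without destroying a strict lower bound on scalar curvature.
This phenomenon underlies the doubling theorems of Gromov-Lawson \cite[Thm.~5.7]{GL} and Almeida \cite[Thm.~1.1]{Almeida}.
B\"ar-Hanke \cite[Thm.~3.7]{BH2023} turned it into a deformation principle for families of metrics, and Frerichs \cite[Thm.~3.17]{F2024} extended that principle to non-compact boundaries.
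This note gives a simpler proof of Frerichs's theorem in its full strength.
For a single metric, the essential content is as follows.

\begin{theorem*}[See Theorem~\ref{main}]
Suppose $(M,g)$ has dimension $n\geq2$, positive scalar curvature and non-empty boundary, which need not be compact.
Let $k$ be a symmetric $(0,2)$-tensor field on $\dM$ whose trace is nowhere larger than that of the second fundamental form $\II_g$.
Then $g$ can be joined, through metrics of positive scalar curvature, to a metric with second fundamental form $k$.
\end{theorem*}

The full statement is stronger in several respects:
\begin{enumerate}
\item[$\triangleright$] The lower bound may be any continuous function $\sigma\colon M\to\mathbb R$.
\item[$\triangleright$] Compact families are deformed simultaneously, and the germ of each deformed metric along the boundary is prescribed.
\item[$\triangleright$] Nothing changes outside a given neighbourhood of $\dM$.
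\item[$\triangleright$] Completeness and the quasi-isometry type are retained.
\end{enumerate}

The proof in \cite{F2024} consists of three constructions.
First, a family of isotopies makes the normal exponential maps of all the metrics agree.
Second, the local flexibility lemma \cite{BH2022} is used to create large scalar curvature along the boundary.
Third, the second fundamental form is changed by means of a two-scale cut-off function, with estimates carried out simultaneously over an infinite cover of $\dM$.
The last two stages originate in \cite{BH2023}.
The recent generalisation \cite{F2026} to other curvature conditions follows the same scheme.

We replace all three constructions by one formula.
Write $g=\dd t^2+g_t$ near $\dM$, and suppose that $g_t$ is to become $g_t+u_t$ for small $t$, where $u_0=0$.
We set
\begin{equation}\label{idea}
f_t=g_t+\beta(t)\int_0^t\theta(\tau)\,\dot u_\tau\,\dd\tau .
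\end{equation}
Here $\theta$ decreases from $1$ to $0$ within $[0,\eps]$ and satisfies $|t\dot\theta|\leq\eps$.
For $t\leq\eps$ the only unbounded term in the scalar curvature is $-\dot\theta\,\tr_{f_t}\dot u_t$.
The hypothesis on mean curvature makes it non-negative up to an error of size $t|\dot\theta|\leq\eps$.
For $t\geq\eps$ the integral is independent of $t$ and of size $\eps$, so a fixed cut-off $\beta$ removes it harmlessly.
The condition on $u$ that makes this work is pointwise and survives multiplication by a partition of unity.
A non-compact boundary can therefore be treated one compact piece at a time.

The ingredients of \eqref{idea} have precedents.
Logarithmic cut-offs are used in the gluing theorem of Brendle-Marques-Neves \cite[Thm.~5]{BMN}, in its extension by Chow \cite{Chow}, and in \cite{BH2022}.
The constructions in \cite{BMN,Chow} also remove a small constant tail at a fixed scale.
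Integrated cut-off functions, together with a large second order term that absorbs errors, appear in the work of Kosovski\u{\i} \cite{Kosovskii} and Schlichting \cite{Schlichting}.
The boundary germs that we prescribe are those of \cite{BH2023,F2024}.
What seems to be new is to apply the logarithmic cut-off to the whole of $\dot u_t$, so that all normal derivatives are adjusted at once.

Section~2 fixes notation and records a standard fact on collars.
Section~3 proves the deformation principle, and Section~4 applies it to doubles.
Apart from basic analysis and differential topology, we use only the curvature formula \eqref{scal}.

\section{Geodesic collar neighbourhoods}

Let $M$ be a smooth manifold of dimension $n\geq2$ with $\dM\neq\varnothing$, and let $\sigma\colon M\to\mathbb R$ be continuous.
We write $\RR(M)$ for the space of Riemannian metrics and $\RR_{>\sigma}(M)$ for the subspace where $\scal>\sigma$.
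All spaces of smooth maps carry the weak $C^\infty$-topology.
A \emph{family} is a continuous map from a compact Hausdorff space $K$ into such a space.
In local coordinates this means that all partial derivatives are jointly continuous in the point and the parameter $\xi\in K$.

For $g\in\RR(M)$ with inward unit normal $N_g$, put $\varrho_g(t,p)=\exp_p(tN_g(p))$.
Near $\{0\}\times\dM\subset[0,\infty)\times\dM$, the Gauss lemma gives $\varrho_g^*g=\dd t^2+g_t$.
Dots and superscripts $(\ell)$ denote $t$-derivatives.
The second fundamental form and the mean curvature of $\dM$ are
\[
\II_g=-\tfrac12\dot g_0,\qquad H_g=\tfrac1{n-1}\tr_{g_0}\II_g .
\]
By \cite[Prop.~4.1]{BGM}, any metric of the form $\dd t^2+g_t$ has scalar curvature
\begin{equation}\label{scal}
\Phi(g_t,\dot g_t,\ddot g_t),\qquad\text{where}\quad
\Phi(\gamma,x,y):=\scal_\gamma+\tfrac34|x|_\gamma^2-\tfrac14(\tr_\gamma x)^2-\tr_\gamma y .
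\end{equation}
The value of $\Phi(\gamma,x,y)$ at $p\in\dM$ is a smooth function of the $2$-jet of $\gamma$ at $p$ and of the values $x(p)$ and $y(p)$.

\begin{remark}\label{same}
Suppose another metric $f$ satisfies $\varrho_g^*f=\dd t^2+f_t$ near $(0,p)$.
Then the $t$-lines are unit speed $f$-geodesics normal to the boundary, so $\varrho_f=\varrho_g$ near $(0,p)$.
The notation $f_t$ is therefore unambiguous.
\end{remark}

We need the collar theorem with parameters, but only over compact subsets of $\dM$.

\begin{lemma}\label{collar}
Let $g\colon K\to\RR(M)$ be a family and write $\varrho_\xi=\varrho_{g(\xi)}$.
\begin{enumerate}[(a)]
\item The maps $\varrho_\xi$ are defined, and form a family, on every sufficiently small open neighbourhood $V$ of $\{0\}\times\dM$.
\item Let $A\subset\dM$ be compact and let $\UU\subset M$ be open with $A\subset\UU$.
There are $r>0$ and an open neighbourhood $B\subset\dM$ of $A$ such that $W:=[0,2r)\times B$ lies in $V$ and each $\varrho_\xi$ maps $W$ diffeomorphically onto an open subset of $\UU$.
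If a family $w$ of tensor fields on $W$ vanishes outside $Z:=[0,r]\times A$, then the fields $(\varrho_\xi)_*w(\xi)$, extended by zero, form a family on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a boundary chart, extend the metric coefficients by a continuous linear extension operator from smooth functions on a half-space to smooth functions on $\mathbb R^n$, see \cite{Seeley}.
The normal geodesics solve an ODE whose coefficients and initial values are families.
As $K$ is compact, near each boundary point they exist for a uniform time and form a family.
Their initial velocities point inwards, so they stay in $M$ for a uniform time.

(b) Put $E(\xi,z)=(\xi,\varrho_\xi(z))$.
The differential of $\varrho_\xi$ is invertible along $\{0\}\times\dM$.
After shrinking $V$, the inverse function theorem with parameters shows that $E\colon K\times V\to K\times M$ is a local homeomorphism whose local inverses have jointly continuous derivatives.
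By local injectivity, the pairs of distinct points with the same image form a closed subset of $(K\times V)^2$.
This subset misses $Y\times Y$, where $Y:=K\times\{0\}\times A$ is compact.
Hence $E$ is injective on a neighbourhood of $Y$.
We may take this neighbourhood to be of the form $K\times W$ with $E(K\times W)\subset K\times\UU$.
The fields $(\varrho_\xi)_*w(\xi)$ have jointly continuous derivatives on the open set $E(K\times W)$ and vanish outside its compact subset $E(K\times Z)$.
This gives the last claim.
\end{proof}

\section{The deformation principle}

We usually suppress the parameter $\xi$.
Conditions and assertions are then meant for every $\xi\in K$.

\begin{definition}\label{admissible}
Let $g\colon K\to\RR_{>\sigma}(M)$ be a family.
Let $u$ be a family of $t$-dependent symmetric $(0,2)$-tensor fields $u_t(p)$ on $\dM$, defined for $(t,p)$ in a common neighbourhood of $\{0\}\times\dM$.
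We call $u$ \emph{admissible for $g$} if, on $\dM$,
\begin{enumerate}[(i)]
\item $u_0=0$;
\item $\tr_{g_0}\dot u_0\geq0$;
\item $\Phi(g_0,\dot g_0+\lambda\dot u_0,\ddot g_0+\lambda\ddot u_0)>\sigma$ for all $\lambda\in[0,1]$.
\end{enumerate}
\end{definition}

Thus the germs $\dd t^2+g_t+\lambda u_t$ induce the same metric on $\dM$, have mean curvature at most $H_g$, and have scalar curvature greater than $\sigma$ at boundary points.
We show that $\dd t^2+g_t+u_t$ is then the germ of a global metric in $\RR_{>\sigma}(M)$.

\subsection{Deformations with compact support}

\begin{lemma}\label{cutoff}
For every $\eps>0$ there is a smooth function $\theta\colon[0,\infty)\to[0,1]$ with $\theta=1$ near $0$, $\theta=0$ on $[\eps,\infty)$ and $-\eps\leq t\dot\theta(t)\leq0$ for all $t$.
\end{lemma}

\begin{proof}
Take a smooth $\chi\colon\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,-2]$, $\chi=0$ on $[0,\infty)$ and $-1\leq\chi'\leq0$.
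Put $\theta(t)=\chi(\eps\log(t/\eps))$ for $t>0$ and $\theta(0)=1$.
\end{proof}

\begin{proposition}\label{compact}
Let $u$ be admissible for $g\colon K\to\RR_{>\sigma}(M)$, and suppose that $u_t(p)=0$ for all $p$ outside a compact set $A\subset\dM$.
For each open set $\UU\subset M$ containing $A$ and each $L>1$, there is a family $f\colon K\to\RR_{>\sigma}(M)$ such that
\begin{enumerate}[(a)]
\item $f_t=g_t+u_t$ near $\{0\}\times\dM$;
\item $f(\xi)=g(\xi)$ whenever $u(\xi)=0$;
\item $f=g$ on $M\setminus\UU$;
\item $L^{-1}g\leq f\leq Lg$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $V,r,W,Z$ from Lemma~\ref{collar}, with $V$ so small that $u$ is defined on it.
Fix a smooth function $\beta\colon[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,r/2]$ and $\beta=0$ on $[r,\infty)$.
For $0<\eps<r/2$, let $\theta$ be as in Lemma~\ref{cutoff} and define on $W$
\[
v_t:=\int_0^t\theta(\tau)\,\dot u_\tau\,\dd\tau,\qquad f_t:=g_t+\beta(t)\,v_t .
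\]
The field $\beta v$ vanishes outside $Z$.
By Lemma~\ref{collar}, $f(\xi):=g(\xi)+(\varrho_\xi)_*(\beta v(\xi))$ is a family of symmetric tensor fields on $M$.
It satisfies (b) and (c), equals $g(\xi)$ outside the compact set $\varrho_\xi(Z)$, and pulls back to $\dd t^2+f_t$ on $W$.

From now on we work on $Z$, and measure tensors with a fixed auxiliary metric on $\dM$.
The constants in $O(\cdot)$ are independent of $\eps$, $\xi$ and $(t,p)\in Z$.
Since $\theta$ is bounded by $1$, vanishes for $t\geq\eps$ and does not depend on $p$, we have
\begin{equation}\label{small}
v_t=O(\min\{t,\eps\}),\quad\text{together with its first two derivatives along $\dM$.}
\end{equation}
So for small $\eps$, $f$ is a family of metrics satisfying (d).
Near $t=0$ we have $\beta=\theta=1$, hence $v_t=u_t$ by (i).
With Remark~\ref{same}, this proves (a) near $\{0\}\times A$.
Near any other boundary point, $f=g$ and $u=0$.

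It remains to estimate the scalar curvature.
By compactness there is $m>0$, independent of $\eps$ and $\xi$, such that $\scal_g\geq\sigma+m$ on $\varrho_\xi(Z)$ and the left hand side of (iii) is at least $\sigma+m$ on $A$ for all $\lambda\in[0,1]$.
We use that $\Phi$ is Lipschitz near compact sets of arguments.

\emph{First case: $\eps\leq t\leq r$.}
Here $f_t-g_t=\beta(t)v_\eps$, and $\beta$ does not depend on $\eps$.
By \eqref{small} this difference is $O(\eps)$ in $C^2$.
Hence $\scal_f\geq\sigma+m-O(\eps)$.

\emph{Second case: $0\leq t\leq\eps$.}
Here $\beta=1$, so $\dot f_t=\dot g_t+\theta\dot u_t$ and $\ddot f_t=\ddot g_t+\theta\ddot u_t+\dot\theta\dot u_t$.
Formula \eqref{scal} becomes
\begin{equation}\label{key}
\scal_f=\Phi\bigl(f_t,\ \dot g_t+\theta\dot u_t,\ \ddot g_t+\theta\ddot u_t\bigr)-\dot\theta\,\tr_{f_t}\dot u_t .
\end{equation}
By \eqref{small}, $f_t-g_0$ and its first two derivatives along $\dM$ are $O(t)$.
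Applying (iii) with $\lambda=\theta(t)$, we see that the first term of \eqref{key} at $(t,p)$ equals
\[
\Phi\bigl(g_0,\ \dot g_0+\theta(t)\dot u_0,\ \ddot g_0+\theta(t)\ddot u_0\bigr)(p)+O(t)\ \geq\ \sigma(p)+m-O(\eps).
\]
By (ii) and $\dot\theta\leq0$, the second term satisfies
\[
-\dot\theta\,\tr_{f_t}\dot u_t=|\dot\theta|\,\bigl(\tr_{g_0}\dot u_0+O(t)\bigr)\ \geq\ -O(t|\dot\theta|)\ \geq\ -O(\eps).
\]
Finally, $\sigma(\varrho_\xi(t,p))\to\sigma(p)$ as $t\to0$, uniformly on $K\times A$.

In both cases $\scal_f>\sigma$ once $\eps$ is small enough.
\end{proof}

\subsection{Non-compact boundaries}

\begin{proposition}\label{general}
Let $u$ be admissible for $g\colon K\to\RR_{>\sigma}(M)$.
For each neighbourhood $\UU$ of $\dM$ and each $L>1$, there is a family $f\colon K\to\RR_{>\sigma}(M)$ with properties \textup{(a)--(d)} of Proposition~\ref{compact}.
\end{proposition}

\begin{proof}
We may assume that $\UU$ is open.
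Choose a locally finite cover $(U_i)_{i\geq1}$ of $M$ by relatively compact open sets and a subordinate partition of unity $(\psi_i)$.
The sets $A_i:=\dM\cap\supp\psi_i$ are compact.
We regard the $\psi_i$ as functions of $p\in\dM$ and put $\Psi_i:=\psi_1+\dots+\psi_i$, with $\Psi_0:=0$.

Starting from $f^0:=g$, we construct families $f^i\colon K\to\RR_{>\sigma}(M)$ with
\[
f^i_t=g_t+\Psi_i\,u_t\quad\text{near $\{0\}\times\dM$.}
\]
Suppose $f^{i-1}$ is given.
Then $\psi_iu$ is admissible for $f^{i-1}$.
Indeed, (i) and (ii) hold because $f^{i-1}_0=g_0$ and $\psi_i\geq0$.
Since $\Phi$ does not differentiate its last two arguments, condition (iii) at $p$ is the condition for $g$ and $u$ with $\lambda$ replaced by $\Psi_{i-1}(p)+\lambda\psi_i(p)\in[0,1]$.
We obtain $f^i$ by applying Proposition~\ref{compact} to $f^{i-1}$ and $\psi_iu$, with the compact set $A_i$, the open set $U_i\cap\UU$ and the constant $L^{2^{-i}}$.

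Each point of $M$ has a neighbourhood that meets only finitely many $U_i$.
There the sequence $(f^i)$ is eventually constant, for all $\xi$ at once, and $\Psi_i$ is eventually $1$.
Hence $f:=\lim_i f^i$ is a family in $\RR_{>\sigma}(M)$ satisfying (a).
Properties (b) and (c) hold at every step, and (d) follows from $\prod_{i\geq1}L^{2^{-i}}=L$.
\end{proof}

\subsection{Prescribing the boundary germ}

Let $C\in C^\infty(\dM)$.
Following \cite{BH2023,F2024}, we call a metric $g$ \emph{$C$-normal} if
\[
g_t=g_0-2t\,\II_g-Ct^2g_0\quad\text{near $\{0\}\times\dM$.}
\]
Two metrics $f,g$ are \emph{quasi-isometric via the identity} if $c_1^{-1}d_g-c_2\leq d_f\leq c_1d_g+c_2$ for some constants $c_1\geq1$ and $c_2\geq0$.
Completeness refers to the Riemannian distance.
For $s\in[0,1]$ put
\[
S_1(s):=\min\{1,\,2-2s\},\qquad S_2(s):=\max\{0,\,1-2s\}.
\]
We can now prove \cite[Thm.~3.17]{F2024}.

\begin{theorem}\label{main}
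Consider a compact Hausdorff space $K$, a family $g\colon K\to\RR_{>\sigma}(M)$, and a family $k$ of symmetric $(0,2)$-tensor fields on $\dM$ with $\frac1{n-1}\tr_{g(\xi)_0}k(\xi)\leq H_{g(\xi)}$ for all $\xi\in K$.
There is a positive function $C_0\in C^\infty(\dM)$ with the following property.
Given any smooth $C\geq C_0$ and any neighbourhood $\UU$ of $\dM$, one can find a continuous map
\[
f\colon K\times[0,1]\to\RR_{>\sigma}(M)
\]
which satisfies, for all $\xi$ and $s$:
\begin{enumerate}[(a)]
\item $f(\xi,0)=g(\xi)$;
\item $f(\xi,1)$ is $C$-normal;
\item $f(\xi,s)_0=g(\xi)_0$;
\item $\II_{f(\xi,s)}=S_1(s)\,\II_{g(\xi)}+(1-S_1(s))\,k(\xi)$, so that $\II_{f(\xi,1)}=k(\xi)$;
\item $f(\xi,s)$ is $\bigl(S_2(s)\tilde C+(1-S_2(s))C\bigr)$-normal whenever $g(\xi)$ is $\tilde C$-normal;
\item $\ddot f(\xi,s)_0=S_2(s)\,\ddot g(\xi)_0-2(1-S_2(s))\,C\,g(\xi)_0$;
\item $f(\xi,s)_0^{(\ell)}=S_2(s)\,g(\xi)_0^{(\ell)}$ for $\ell\geq3$;
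\item $f(\xi,s)=g(\xi)$ outside $\UU$;
\item $f(\xi,s)$ and $g(\xi)$ are quasi-isometric via the identity;
\item $f(\xi,s)$ is complete whenever $g(\xi)$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $h:=\II_g$, and take norms and traces with respect to $g_0$.
Put $\Lambda:=6\,|h|\,|h-k|+(\tr k)^2\geq0$, and let $C_0$ be any smooth positive function with
\begin{equation}\label{C0}
2(n-1)\,C_0\ \geq\ \max_{\xi\in K}\,\bigl(\Lambda-\tr\ddot g_0\bigr).
\end{equation}
Such a function exists because the right hand side is continuous on $\dM$.

Let $C\geq C_0$.
Set $a:=1-S_2(s)$ and $b:=1-S_1(s)$, so that $0\leq b\leq a\leq1$.
We regard $g$ as a family over $K\times[0,1]$ and define
\begin{equation}\label{u}
u(\xi,s)_t:=a\,\bigl(g_0-2th-Ct^2g_0-g_t\bigr)+2bt\,(h-k).
\end{equation}
By Lemma~\ref{collar}(a), this is a family on a common neighbourhood of $\{0\}\times\dM$.
We have
\[
u_0=0,\qquad \dot u_0=2b\,(h-k),\qquad \ddot u_0=-a\,(\ddot g_0+2Cg_0).
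\]
Conditions (i) and (ii) of Definition~\ref{admissible} follow, as $\tr k\leq\tr h$.

For (iii), let $\lambda\in[0,1]$ and put $x:=(1-\lambda b)h+\lambda bk$.
Then $\dot g_0+\lambda\dot u_0=-2x$, and convexity of the square gives
\[
|x|^2\geq|h|^2-2\lambda b\,|h|\,|h-k|,\qquad (\tr x)^2\leq(\tr h)^2+\lambda b\,(\tr k)^2 .
\]
By \eqref{scal} and \eqref{C0}, we obtain on $\dM$
\begin{align*}
&\Phi(g_0,\dot g_0+\lambda\dot u_0,\ddot g_0+\lambda\ddot u_0)-\scal_g\\
&\qquad=3\bigl(|x|^2-|h|^2\bigr)-\bigl((\tr x)^2-(\tr h)^2\bigr)+\lambda a\bigl(\tr\ddot g_0+2(n-1)C\bigr)\\
&\qquad\geq\lambda(a-b)\Lambda\ \geq\ 0 .
\end{align*}
Since $\scal_g>\sigma$, the family $u$ is admissible.

Apply Proposition~\ref{general} over $K\times[0,1]$, with any $L>1$.
The resulting family $f$ satisfies (h).
It satisfies (a) because $u(\xi,0)=0$.
Near $\{0\}\times\dM$ it is given by
\[
f(\xi,s)_t=(1-a)\,g_t+a\,\bigl(g_0-2th-Ct^2g_0\bigr)+2bt\,(h-k).
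\]
Differentiating at $t=0$ gives (c), (d), (f) and (g).
Setting $a=b=1$ gives (b), and substituting $g_t=g_0-2th-\tilde Ct^2g_0$ gives (e).
Finally, $L^{-1}g\leq f\leq Lg$ implies $L^{-1/2}d_g\leq d_f\leq L^{1/2}d_g$, which proves (i) and (j).
\end{proof}

\begin{remark}
The bound \eqref{C0} is pointwise and does not involve $\sigma$.
In particular, $C$ can be taken constant if $|\II_g|$, $|k|$ and $\tr\ddot g_0$ are bounded on $K\times\dM$.
\end{remark}

\section{Applications}

The non-existence results in \cite[Sec.~4]{F2024} are obtained by passing to the double $\mathsf DM=M\cup_\dM M$.
We recover this step, which there combines Theorems~2.2 and~3.17.
Let $\mathrm{pr}\colon\mathsf DM\to M$ be the folding map.

\begin{corollary}
If a connected manifold $M$ carries a complete metric $g$ with $\scal_g>\sigma$ and $H_g\geq0$, then $\mathsf DM$ carries a complete metric with scalar curvature greater than $\sigma\circ\mathrm{pr}$.
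\end{corollary}

\begin{proof}
Theorem~\ref{main} with $k=0$ gives a complete metric $f\in\RR_{>\sigma}(M)$ with $f_t=(1-Ct^2)g_0$ near the boundary.
This expression is even in $t$.
So $F:=f\cup f$ is smooth for the smooth structure defined by $\varrho_f$, and $\scal_F>\sigma\circ\mathrm{pr}$.

A smooth curve in $\mathsf DM$ between points $q,q'\notin\dM$ can be $C^1$-approximated, with fixed ends, by curves transverse to $\dM$.
Such a curve meets $\dM$ finitely often, so it folds to a piecewise smooth curve in $M$ of the same length.
Hence $d_f(\mathrm{pr}(q),\mathrm{pr}(q'))\leq d_F(q,q')$, and by continuity this holds for all $q,q'$.
A Cauchy sequence in $\mathsf DM$ has a subsequence in one copy of $M$.
That subsequence is Cauchy for $d_f$ and therefore converges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Almeida} S.~Almeida, \emph{Minimal hypersurfaces of a positive scalar curvature manifold}, Math. Z. \textbf{190} (1985), 73--82.

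\bibitem{BGM} C.~B\"ar, P.~Gauduchon and A.~Moroianu, \emph{Generalized cylinders in semi-Riemannian and spin geometry}, Math. Z. \textbf{249} (2005), 545--580.

\bibitem{BH2022} C.~B\"ar and B.~Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. \textbf{75} (2022), 1377--1415.

\bibitem{BH2023} C.~B\"ar and B.~Hanke, \emph{Boundary conditions for scalar curvature}, in: Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023. arXiv:2012.09127.

\bibitem{BMN} S.~Brendle, F.~C.~Marques and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011), 175--197.

\bibitem{Chow} T.-K.~A.~Chow, \emph{Positivity of curvature on manifolds with boundary}, arXiv:2012.00255.

\bibitem{F2024} H.~Frerichs, \emph{Scalar curvature deformations with non-compact boundaries}, arXiv:2403.03941.

\bibitem{F2026} H.~Frerichs, \emph{Boundary flexibility for curvature conditions}, arXiv:2609.14581.

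\bibitem{GL} M.~Gromov and H.~B.~Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group.~I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{Kosovskii} N.~N.~Kosovski\u{\i}, \emph{Gluing of Riemannian manifolds of curvature $\geq\kappa$}, Algebra i Analiz \textbf{14} (2002), no.~3, 140--157.

\bibitem{Schlichting} A.~Schlichting, \emph{Gluing Riemannian manifolds with curvature operators at least $\kappa$}, arXiv:1210.2957.

\bibitem{Seeley} R.~T.~Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\end{thebibliography}

\end{document}
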